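\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Str}{Str}
\begin{document}

\title{Exact Localization Length of Coupled Double Quantum Wells\\
and the Apparent Kosterlitz-Thouless Transition in an In-plane Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the localization length $\lambda_M$ of a strip of two weakly
coupled disordered layers. Solving the supersymmetric $\sigma$ model, we
obtain $\lambda_M$ in terms of Bessel functions over the whole crossover
from independent to locked layers. The solution covers periodic strips at
zero field, and strips with a twisted boundary condition in any in-plane
field. It shows that $\lambda_M/M$ grows with the width $M$, as in a
metal, inside a window of the field--coupling plane. Both edges of the
window move to zero coupling as $1/M$. At large conductance the window
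is therefore a finite size effect and not a Kosterlitz-Thouless phase.
Numerical and experimental tests are discussed.
\end{abstract}

\pacs{71.30.+h, 72.15.Rn, 73.20.Fz}
\maketitle

Whether a disordered two-dimensional (2D) system can be a metal is an old
question. Scaling theory \cite{aalr} says no for potential scattering,
and a recent preprint proves pure point spectrum for the single-layer
Anderson model at zero field \cite{openai}. The answer depends on
symmetry \cite{em}. The orthogonal class localizes through a one-loop
correction to the conductance, while the symplectic class has a metallic
phase. In the unitary class the one-loop term is absent and the two-loop
term is localizing. This effect is weak and hard to resolve numerically.

Double quantum wells in an in-plane field belong to the unitary class.
Liu and Xie \cite{lx} computed their localization length $\lambda_M$ on
strips of width $M$. They found that $\Lambda_M=\lambda_M/M$ stops
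decreasing with $M$ in a window of field and interlayer coupling.
Following Zhang and Arovas \cite{za}, they interpreted the window as a
Kosterlitz-Thouless (KT) line of fixed points. Perturbative field theory
disagrees. It predicts localization in a random magnetic field
\cite{amw}, with a very large length \cite{li}, and the weak localization
correction of the double well is known \cite{rv}.

However, $\lambda_M$ itself is not a perturbative quantity. It is known
for one thick wire \cite{el,been}, for two single-channel chains
\cite{two}, and recently for a multichannel Schr\"odinger equation with
matrix disorder \cite{grabsch}. For very weakly coupled chains it is
known to depend on the logarithm of the coupling \cite{daido}. To our
knowledge it has not been found as a function of the coupling between two
many-channel layers.

In this letter we determine this function. Let $g\gg1$ be the sheet
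conductance of one layer and $g_\perp$ the tunneling conductance per unit
area, both in units of $e^2/h$. An isolated layer has localization length
$\lambda_1=\beta gM$ \cite{el}, with $\beta=1$ in the orthogonal class and
$\beta=2$ in the unitary class. We show that
\begin{equation}
\lambda_M=\lambda_1R_\beta(x),\qquad x=M\sqrt{2g\,g_\perp},
\label{main}
\end{equation}
where
\begin{align}
R_2(x)&=1+\frac{I_1K_1}{I_0K_0},\label{R2}\\
R_1(x)&=2-\frac{2I_1K_0}{x\,(I_0K_0+I_1K_1)}.\label{R1}
\end{align}
All modified Bessel functions have argument $x$. Equation (\ref{R2})
applies in any in-plane field when the boundary condition is twisted.
Equation (\ref{R1}) applies to the periodic strip at zero field.

Consider first what these formulas describe. An electron changes layer
after diffusing a distance of order $L_t=\sqrt{g/2g_\perp}$, and
$x=gM/L_t$. In a narrow strip it is localized before it can tunnel. In a
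wider strip it uses the channels of both layers. Increasing $M$ thus
doubles $\Lambda_M$. This gain is of order $g$, whereas weak localization
removes only an amount of order one each time $M$ is doubled. Over a range
of widths an insulator must then scale like a metal.

We now define the model and reduce it to a one-dimensional problem. The
Hamiltonian is that of Ref.~\cite{lx},
\begin{align}
{\cal H}={}&\sum_{l,\mathbf r}V_{\mathbf rl}|\mathbf rl\rangle\langle\mathbf rl|
-\sum_{l,\langle\mathbf{rr}'\rangle}
\big(|\mathbf rl\rangle\langle\mathbf r'l|+{\rm h.c.}\big)\nonumber\\
&-t_p\sum_{\mathbf r}\big(e^{2\pi i\phi X}
|\mathbf r1\rangle\langle\mathbf r2|+{\rm h.c.}\big).
\end{align}
Here $l=1,2$ labels the layers, $X$ is the coordinate along the strip, and
$\phi$ is the flux per interlayer plaquette. The $V_{\mathbf rl}$ are
independent and uniform in $[-W/2,W/2]$. We allow a phase $\vartheta$ in
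the boundary condition across the strip. The golden rule gives
\begin{equation}
g_\perp=4\pi^2t_p^2{\cal J}(\phi),\quad
{\cal J}=\int\!\frac{d^2k}{(2\pi)^2}\,
a(\mathbf k)\,a(\mathbf k+2\pi\phi\hat{\mathbf X}),
\label{gperp}
\end{equation}
where $a$ is the spectral function of one layer. We take $g\gg1$ and
$\ell\ll M\ll L_t$, with $\ell$ the mean free path. This leaves $x$
arbitrary in the limit of large $g$.

Each layer is described by a supermatrix $Q_l$ with $Q_l^2=1$ \cite{el}.
Tunneling adds a term $\Str Q_1Q_2$, whose coefficient is fixed by the
classical decay length $L_t$ of a density difference between the layers.
The flux enters this term in two ways. It changes $g_\perp$, and it gives
the Cooperon components an oscillating phase. There are two cases in which
this phase plays no role.

(1) For $g|\sin\vartheta|\gg1$ the twist removes the Cooperons from the
one-dimensional theory. Then $Q_l$ is a $4\times4$ matrix and $\beta=2$,
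for every $\phi$.

(2) For $\vartheta=0$ and $\phi=0$ or $1/2$ the Hamiltonian is real. Then
$Q_l$ is an $8\times8$ matrix and $\beta=1$.

In both cases the nonuniform transverse modes replace $g$ by
$g(M)=g_0-\pi^{-1}\ln(M/\ell)$. They do not renormalize $g_\perp$, since
$Q_l$ has no anomalous dimension. The remaining action is
\begin{equation}
S=\frac{\lambda_1}{16}\int dX\,
\Str\Big[-(\partial_XQ_1)^2-(\partial_XQ_2)^2
+\frac{Q_1Q_2}{L_t^2}\Big].
\label{action}
\end{equation}
Put $P_l=(1+Q_l)/2$, ${\cal V}=\Str P_1P_2$ and $c=(\beta/4)^2$. The
transfer operator of Eq.~(\ref{action}) is
\begin{equation}
\hat H=\frac{2}{\lambda_1}\big[-\Delta_1-\Delta_2+2cx^2{\cal V}\big],
\end{equation}
where $\Delta$ is the Laplacian of the metric $-\frac12\Str(dQ)^2$.
From here on we make no further expansion. We construct two zero modes of
$\hat H$, express $\lambda_M$ as a ratio of their overlaps, and evaluate
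the overlaps by a virial identity.

The first zero mode is known from the problem of a single wire at finite
frequency \cite{so,ko}. We use the integral representation of Khalaf and
Ostrovsky \cite{ko}, with a matrix $B$ inserted. Write
$Q=O\Lambda O^{-1}$, where $\Lambda=\pm1$ on the retarded and advanced
subspaces. Let $T$ be the retarded columns of $O$ and $\bar T$ the
retarded rows of $O^{-1}$, so that $P=T\bar T$. Define
\begin{equation}
\Psi_B=\int dU\,
e^{-\frac{\beta x}{4}\Str(\bar T_1BT_2U+U^{-1}\bar T_2BT_1)}.
\label{PsiB}
\end{equation}
The supergroup element $U$ acts in the retarded space, with the
integration manifold of Ref.~\cite{ko}. For $\beta=1$ we take $B$ to have
the same transposition symmetry as $Q$.

The Laplacian of the exponent is proportional to $\Str1=0$. In its squared
gradient, the variation of $T_1$ supplies a projector $1-P_1$, and $U$
cancels against $U^{-1}$. Therefore
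\begin{equation}
\Delta_1\Psi_B=-cx^2\Str[(1-P_1)BP_2B]\,\Psi_B,
\end{equation}
and likewise with $1\leftrightarrow2$. At $B=1$ this shows that
$\Psi\equiv\Psi_{B=1}$ obeys $\hat H\Psi=0$. It equals one at $Q_1=Q_2$.
For $B=1+\epsilon A$ we obtain, to first order in $\epsilon$,
\begin{equation}
(\Delta_1+\Delta_2-2cx^2{\cal V})\Psi_B
=-2\epsilon cx^2\Str[A(P_1-P_2)^2]\,\Psi .
\label{source}
\end{equation}

Let $\Psi'_B$ be the same integral built from the advanced columns and
rows, which amounts to $P_l\to1-P_l$. At $B=1$ it equals $\Psi$ \cite{ko}.
The right side of Eq.~(\ref{source}) is unchanged by this replacement.
Hence
\begin{equation}
\Phi_A=\partial_\epsilon(\Psi_B-\Psi'_B)\big|_{\epsilon=0}
\quad\text{obeys}\quad\hat H\Phi_A=0 .
\label{Phi}
\end{equation}
This second zero mode is the new ingredient. It is linear in $A$, and is
invariant when $A$, $Q_1$ and $Q_2$ are rotated together.

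We next relate these modes to the localization length. Choose a bosonic
vector $v=v_R+v_A$ with $\bar v_Rv_R=-\bar v_Av_A=1$, real for $\beta=1$.
Set $A=v\bar v$ and $\Phi=\Phi_A$, and define $u$ by
\begin{equation}
e^{u}=\bar vP_1v .
\end{equation}
The averages of $e^{qu}$ give the moments of the local density of states
in layer 1, up to constant factors \cite{gmz}. At a distance $L$ from an
absorbing contact this density is typically $e^{-2L/\lambda_M}$. The mean
of $u$ is therefore $-2L/\lambda_M$ at large $L$. The rest of the strip
contributes a factor $\Psi$, and the decay rate does not depend on the
contact. Thus
\begin{equation}
e^{-L\hat H}(u\Psi)=u\Psi+\chi_L,\quad
\chi_L=-\frac{2L}{\lambda_M}\Psi+o(L).
\label{chi}
\end{equation}

At $Q_1=\Lambda$ the gradient of $u$ points along the boost generated by
$\xi=\frac12(v_R\bar v_A-v_A\bar v_R)$, and has unit length. Since $e^u$
is linear in $Q_1$, it is harmonic. So $|\nabla u|^2=1$ and $\Delta u=-1$.
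Writing $\partial=\nabla u\cdot\nabla_1$, we get
\begin{equation}
\hat H(u\Psi)=\frac2{\lambda_1}(\Psi-2\,\partial\Psi).
\label{Hu}
\end{equation}

Let $\langle f\rangle=\int dQ_2\,f(\Lambda,Q_2)$. We claim that
$\langle\Phi\hat H\chi_L\rangle=0$. The rotations that fix $A$ act
transitively on each level surface of $u$. They leave $\Phi$ and $\chi_L$
invariant. The boost shifts $u$, leaves $\chi_L$ invariant by
Eq.~(\ref{Hu}), and rescales $\Phi$ like $e^u$. Consider the vector field
$\int dQ_2\,(\Phi\nabla_1\chi_L-\chi_L\nabla_1\Phi)$. Its tangential part
is invariant and has no divergence. Its normal part is a constant times
$\nabla e^u$, which has no divergence either. So $\hat H$ can be moved
from $\chi_L$ to $\Phi$, where it gives zero.

Now $\partial_L\chi_L=-\hat H\chi_L-\hat H(u\Psi)$, so
$\langle\Phi\chi_L\rangle=-L\langle\Phi\hat H(u\Psi)\rangle$ for every
$L$. Comparison with Eq.~(\ref{chi}) gives
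\begin{equation}
\frac{\lambda_1}{\lambda_M}
=1-2\,\frac{\langle\Phi\,\partial\Psi\rangle}{\langle\Phi\Psi\rangle}.
\label{ratio}
\end{equation}

To evaluate the overlaps we need two standard properties of the
superintegral \cite{el}. The stabilizer of $\Lambda$ is a product of a
retarded and an advanced factor. First, if $f$ is invariant under either
factor, then $\langle f\rangle$ equals its value at $Q_2=\Lambda$. Second,
if $f$ and $h$ are invariant under both factors, then
\begin{align}
\langle\partial f\,\partial h\rangle&=[\nabla f\cdot\nabla h],\label{ang}\\
[\nabla f\cdot\nabla h+f\Delta h]&=-f(\Lambda)\,\partial^2h(\Lambda).
\label{green}
\end{align}
Square brackets here denote the ordinary integral over the radial angles
of $Q_2$ with the invariant Jacobian.

Equation (\ref{ang}) holds because $\partial f$ is linear in the radial
gradient, and the angular integral of two such factors is the unique
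invariant bilinear form. There is no boundary term, as the gradients
vanish at $\Lambda$. Equation (\ref{green}) is Green's formula. Its right
side comes from the singularity of the Jacobian at $\Lambda$. The relative
normalization is fixed by a narrow Gaussian $f=h=e^{-s|\theta|^2/2}$, with
$|\theta|$ the distance from $\Lambda$. For this function both sides of
Eq.~(\ref{ang}) equal $s/2$, and both sides of Eq.~(\ref{green}) equal
$s$.

By Eq.~(\ref{PsiB}), $\Psi$ depends only on $x$ times the singular values
of $\bar T_1T_2$. Let $-\kappa(x)$ be its derivative with respect to one
bosonic singular value at $Q_1=Q_2$. A boost of length $\theta$ changes
this singular value to $\cosh(\theta/2)$. Hence
\begin{equation}
\partial^2\Psi(\Lambda)=-\kappa/4 .
\label{curv}
\end{equation}

Split $A$ into $v_R\bar v_R$, $v_A\bar v_A$ and the off-diagonal part
$A_\perp$. The corresponding parts of $\Phi$ are even, even and odd under
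$Q_2\to\Lambda Q_2\Lambda$. Only the even parts contribute to
$\langle\Phi\Psi\rangle$, and each is invariant under one factor of the
stabilizer. At $Q_1=Q_2=\Lambda$, the insertion of $B$ changes one
singular value to $1+\epsilon$ in $\Psi_B$ and to $1-\epsilon$ in
$\Psi'_B$. So
\begin{equation}
\langle\Phi\Psi\rangle=-2\kappa .
\label{norm}
\end{equation}
Only the odd part contributes to $\langle\Phi\,\partial\Psi\rangle$. At
$Q_1=\Lambda$ the matrix $1+\epsilon A_\perp$ boosts the retarded frame by
$-2\epsilon$ along $\xi$, and the advanced frame by $+2\epsilon$. Thus
$\Phi_{A_\perp}=-4\,\partial\Psi$, and Eq.~(\ref{ang}) gives
\begin{equation}
\langle\Phi\,\partial\Psi\rangle=-4\,[\,|\nabla\Psi|^2\,].
\label{flux}
\end{equation}

The last integral follows from $\Delta\Psi=cx^2{\cal V}\Psi$. Taking
$f=h=\Psi$ in Eq.~(\ref{green}) gives
\begin{equation}
[\,|\nabla\Psi|^2\,]+cx^2[{\cal V}\Psi^2]=\kappa/4 .
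\end{equation}
The function $\dot\Psi=x\partial_x\Psi$ vanishes at $\Lambda$ and obeys
$(\Delta-cx^2{\cal V})\dot\Psi=2cx^2{\cal V}\Psi$. Apply
Eq.~(\ref{green}) to the pair $\Psi,\dot\Psi$ in both orders and subtract:
\begin{equation}
2cx^2[{\cal V}\Psi^2]=x\kappa'/4 .
\end{equation}
Hence $[\,|\nabla\Psi|^2\,]=\kappa/4-x\kappa'/8$. Inserting this and
Eqs.~(\ref{norm}) and (\ref{flux}) into Eq.~(\ref{ratio}), we arrive at
\begin{equation}
\frac1{\lambda_M}=\frac1{2\lambda_1}\,\frac{d\ln\kappa}{d\ln x}.
\label{identity}
\end{equation}

It remains to read off $\kappa$ from the explicit form of $\Psi$
\cite{so,ko}. Let $p$ and $q$ be $x$ times the bosonic and fermionic
singular values. For $\beta=2$,
\begin{equation}
\Psi=pK_1(p)I_0(q)+qI_1(q)K_0(p).
\end{equation}
This gives $\kappa=x^2(I_0K_0+I_1K_1)$ and $\kappa'=2xI_0K_0$. For
$\beta=1$ there are two bosonic values $p_1,p_2$. With $p=(p_1+p_2)/2$,
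\begin{equation}
\Psi=pK_1(p)I_0(q)+\frac{q^2+p_1p_2}{2q}\,I_1(q)K_0(p).
\end{equation}
This gives $2\kappa=x^2(I_0K_0+I_1K_1)-xI_1K_0$ and
$2\kappa'=x(I_0K_0+I_1K_1)$. Equation (\ref{identity}) then yields
Eqs.~(\ref{R2}) and (\ref{R1}).

We now check the results and discuss their implications. Both functions go
from 1 to 2, as required by the number of channels. Their tails are
\begin{gather}
R_\beta\simeq1+\frac1{2b},\qquad b=\ln\frac1x\gg1,\label{small}\\
R_1\simeq2-\frac1x,\qquad R_2\simeq2-\frac1{2x^2},\qquad x\gg1 .
\label{large}
\end{gather}
Equation (\ref{large}) agrees with one-loop perturbation theory. For
$\beta=1$ the antisymmetric Cooperon lowers the total conductance $2g$ by
\[
\frac2M\int\frac{dk}{2\pi}\,\frac1{k^2+L_t^{-2}}=\frac{L_t}M .
\]
This gives $\lambda_M=2gM-L_t=\lambda_1(2-1/x)$. For $\beta=2$ there is no
Cooperon, and indeed $R_2$ has no $1/x$ term.

Equation (\ref{small}) agrees with the argument for coupling sensitivity
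\cite{daido}. In an isolated layer the logarithm of the wave amplitude is
a random walk, with drift $-1/\lambda_1$ and variance $1/\lambda_1$ per
unit length \cite{been}. The difference of the two logarithms diffuses
with coefficient $1/\lambda_1$. Tunneling confines it between reflecting
walls at $\pm b$, so its density is $1/2b$. Each wall raises the weaker
amplitude at the rate $1/(2b\lambda_1)$. Thus
$\lambda_1/\lambda_M=1-1/2b$, including the coefficient. The phase of the
tunneling amplitude only shifts $b$ by a number of order one.

Finite size scaling identifies a metal by the sign of $d\Lambda_M/d\ln M$.
From Eq.~(\ref{main}) and the running of $g$ we find, to leading order in
$1/g$ in each term,
\begin{equation}
\frac{d\Lambda_M}{d\ln M}=\beta\Big(g\,xR_\beta'-\frac{R_\beta}\pi\Big).
\label{slope}
\end{equation}
Consider the twisted strip in any field. At small $x$ we have
$xR_2'\simeq1/2b^2$, and at large $x$ we have $xR_2'\simeq1/x^2$. The
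slope therefore changes sign at
\begin{equation}
x_-=e^{-s+O(1)},\qquad x_+\simeq s,\qquad s=\sqrt{\pi g/2}.
\label{edges}
\end{equation}
Both points lie within the range $x\ll g$ where Eq.~(\ref{main}) holds.
The slope is negative below $x_-$ and above $x_+$. Between them
$\Lambda_M$ nearly doubles. In the $\phi$--$t_p$ plane this apparent metal
is bounded by the curves
\begin{equation}
t_p^\pm(\phi)=\frac{x_\pm}{2\pi M\sqrt{2g{\cal J}(\phi)}} .
\label{window}
\end{equation}
The window is wide, since $t_p^+/t_p^-\sim se^{s}$, and it narrows as the
disorder increases. But up to logarithms both edges scale as $1/M$, so any
fixed $t_p$ eventually leaves it.

Ref.~\cite{lx} used a periodic strip with $\phi=1/5$. There two orthogonal
layers merge into one unitary strip, and $\Lambda_M$ rises by a factor of
four. We have no closed formula for this case, but its two tails fix both
edges. The argument for Eq.~(\ref{small}) still applies, so the lower edge
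is $M_-=(L_t/g)\,e^{-s+O(1)}$.

For the upper edge, note that the oscillating phase decouples the
Cooperons of the two layers when $L_t\gg1/|\sin2\pi\phi|$. Each then has
decay length $L_c=\sqrt2L_t$ \cite{rv}. For $M\gg L_t/g$ each changes the
total conductance by
\[
-\frac2M\sum_n\int\frac{dk}{2\pi}\,
\frac1{k^2+(2\pi n/M)^2+L_c^{-2}} .
\]
By Poisson summation, the part that depends on $M$ is
$-(2/\pi)\sum_{n\ge1}K_0(nz)$, with $z=M/L_c$. The ratio $\Lambda_M$ is
twice the total conductance. For $z\gg1$ we must add the two-loop term of
the unitary class, $dg/d\ln L=-1/(2\pi^2g)$ \cite{em}. The result is
\begin{equation}
\frac{d\Lambda_M}{d\ln M}\simeq
\frac8\pi\sum_{n\ge1}nzK_1(nz)-\frac2{\pi^2\Lambda_M}.
\label{periodic}
\end{equation}
This vanishes at $M_+\simeq L_c\ln\Lambda_M$. Again $M_\pm\propto1/t_p$,
up to logarithms.

Beyond $M_+$ only the last term remains, and $\Lambda_M^2$ falls by
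$4/\pi^2$ per unit of $\ln M$. This is the known unitary flow, which has
no fixed point at large conductance. It is very slow. For $\Lambda_M=4$ it
amounts to about 2\% between $M=4$ and $M=24$, the widths used in
Ref.~\cite{lx}. The statistical error of $\lambda_M$ on a strip of length
$L=10^5$ is $\sqrt{\lambda_M/L}$, about 3\% at $M=24$. Such curves would
appear to merge. The field thus makes the curves flat at large $M$, while
the locking of the layers makes them rise at smaller $M$.

These results can be tested directly. Transfer matrix data for
$\lambda_M(t_p)/\lambda_M(0)$ on twisted strips should collapse onto
Eq.~(\ref{R2}) for all $W$, $\phi$ and $M$ in the stated range. Crossing
points should obey $t_pM\approx{\rm const}$, whereas a true phase boundary
would converge. In narrow double-well wires, $g$ and $g_\perp$ can be
measured separately, so Eq.~(\ref{main}) has no free parameter. A weak
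perpendicular field then plays the role of the twist.

Our formulas are exact within the $\sigma$ model, which describes the
lattice problem for $g\gg1$ and weak tunneling. They are not a
mathematical proof of localization in the unitary class. The transition of
Ref.~\cite{lx} was reported near $W\simeq5.5$, where $g$ is of order one
and the expansion is not controlled. We do not exclude a transition there.
We do show that merging or rising curves in a window of $t_p$ are not
evidence for one.

In summary, we have obtained the localization length of two coupled
many-channel layers in closed form over the whole range of the scaled
coupling. The solution produces an apparent metallic window in the
field--coupling plane, with explicit boundaries. At large conductance this
window moves to zero coupling as the strip is widened, and it contains no
line of fixed points.

\end{document}
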